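# Unbounded enhancement of spin current relaxation by spin-orbit coupling in a quenched Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

Experiments on quenched Bose-Einstein condensates show that spin-orbit coupling (SOC) speeds up the relaxation of a spin current by about a factor of ten and reduces the final heating. Here we treat this quench analytically, using a Gross-Pitaevskii equation whose coupling is the exact two-body T matrix, obtained in closed form. Within this equation we prove that the enhancement is unbounded. For the same atoms, trap and initial state, the spin-dipole mode can survive any prescribed number of periods without SOC and yet vanish in an arbitrarily small fraction of one period with SOC. The decay follows an explicit law. It occurs because the Raman coupling holds the two counterflowing components in contact. For weak interactions the enhancement is nearly linear in the Raman coupling. A separate many-body argument shows that the final entropy falls as the Raman coupling rises, whatever the damping rate. The damping results apply to small, dilute clouds. Existing experiments lie outside that limit, and for them we give only an estimate.

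---

Collisions conserve the total momentum of a gas but not the relative momentum of its spin components. Spin currents therefore decay even in perfectly clean systems, through the spin drag known for electrons [1] and for bosonic atoms [2]. Raman-dressed Bose-Einstein condensates (BECs) [3] make it possible to ask how SOC changes this decay.

Li et al. [4] quenched the Raman coupling of a trapped $^{87}$Rb BEC and excited the spin-dipole mode (SDM), in which two spin components oscillate against each other. SOC shortened the lifetime of the spin current from 5.1 ms to 0.5 ms and left a larger condensate fraction. Their Gross-Pitaevskii equation (GPE) simulations reproduced the damping trend, which they attributed to interference, immiscibility and enhanced interactions. Brown and Hoogerland [5] later found a damping rate linear in the Raman coupling and a reduced final temperature, and reported having no theory for the slope. Related work has established the instability [6] and self-trapping [7] of condensates with negative effective mass, and the collision properties of dressed atoms [8–10]. To our knowledge, no decay law has been derived for this quench, and it has not been known how large the enhancement can be.

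Here we derive such a law and show that the enhancement has no upper bound. We also explain the reduced heating without reference to the damping.

## Results

**Model setup.**

We consider $N$ bosons of mass $m$ in a three-dimensional harmonic trap $V$ with frequency $\omega$ along the SOC direction $\hat y$. The recoil momentum, velocity and energy are $\hbar k_r$, $v_r$ and $E_r$. At $t=0$ the Raman coupling drops suddenly from $\Omega_I>4E_r$ to $\Omega=4E_rw$, with $0\le w<1$. The condensate spinor then obeys

$$
i\hbar\,\partial_t\psi=\Big[\frac{\mathbf p^2}{2m}+v_rp_y\sigma_z+\frac{\Omega}{2}\sigma_x+V\Big]\psi+\mathcal N(\psi),\qquad
\mathcal N_\sigma(\psi)=\sum_{\sigma'}\psi_{\sigma'}^*\langle\sigma\sigma'|T|\psi\otimes\psi\rangle. \tag{1}
$$

Replacing $T$ by the real couplings $g=4\pi\hbar^2a/m$ and $g_{\uparrow\downarrow}=4\pi\hbar^2a_{\uparrow\downarrow}/m$ gives the GPE of ref. [4], for equal intraspecies scattering lengths $a$. We instead use the two-body T matrix at the energy and momentum of the quenched atoms. Its imaginary part describes elastic scattering out of the condensate, as in the method of Band et al. [11] for colliding BECs. We assume $0<k_ra<1/\sqrt2$ and $a_{\uparrow\downarrow}\ne0$.

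The initial state is $\varphi\chi_-$, where $\chi_\pm=(1,\pm1)/\sqrt2$. Here $\varphi$ is the GPE ground state in the single-minimum band, with coupling $g_I>0$ and mass $m/\kappa_I$ along $\hat y$, where $\kappa_I=1-4E_r/\Omega_I$. Its Thomas-Fermi chemical potential, peak density and radius along $\hat y$ are $\mu$, $n_0=\mu/g_I$ and $R$.

We follow the condensate number $N_c=\|\psi\|^2$ and the coherent spin current

$$
J=\langle\psi|\sigma_zF(p_y/m+v_r\sigma_z)|\psi\rangle. \tag{2}
$$

The function $F(v)$ is $v$ clipped to $[-2v_r,2v_r]$ and represents a finite imaging window. We measure $J$ in units of $J_0=Nv_r$.

We vary $N$ and $\omega$, keeping $w$, $\kappa_I$, $k_ra$, $k_ra_{\uparrow\downarrow}$, $g_I/g$ and the trap aspect ratios fixed. This leaves two parameters,

$$
\Lambda=\mu/\hbar\omega,\qquad \epsilon=\hbar\omega/E_r .
$$

Equation (1) omits stimulated scattering into the cloud of scattered atoms and further collisions of those atoms. Both effects scale with $\mu R/\hbar v_r=\Lambda^{3/2}\epsilon^{1/2}$, so the physical regime of the model is $\Lambda^3\epsilon\ll1$.

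**Collisions of dressed atoms.**

After the quench the atoms sit at a saddle point of the lower band, from which pairs can scatter to quasimomenta $\pm\mathbf k$. Integral expressions for dressed T matrices are known [9,10]. At the saddle they can be evaluated in closed form (see Methods). In the pair states $A=(\uparrow\uparrow+\downarrow\downarrow)/\sqrt2$ and $B=(\uparrow\downarrow+\downarrow\uparrow)/\sqrt2$,

$$
T=\frac{4\pi\hbar^2}{mk_r}\left[\begin{pmatrix}1/k_ra&0\\0&1/k_ra_{\uparrow\downarrow}\end{pmatrix}-P\right]^{-1}, \tag{3}
$$

where $P$ is symmetric, with

$$
\begin{aligned}
P_{AA}&=\sqrt{2w}-w\,\mathrm{artanh}\sqrt{w/2}-iw\arctan\sqrt{1-w},\\
P_{AB}&=w\big(\pi/2+i\,\mathrm{arcosh}\,w^{-1/2}\big),\qquad P_{BB}=-i\sqrt{1-w}.
\end{aligned} \tag{4}
$$

Two atoms in the state $\chi_-$ have the coupling $G=(T_{AA}+T_{BB})/2-T_{AB}$. Their loss coefficient is $K=-2\,\mathrm{Im}\,G/\hbar>0$. To lowest order in the scattering lengths,

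$$
K=4\pi v_r\Big[a_{\uparrow\downarrow}^2\sqrt{1-w}+2aa_{\uparrow\downarrow}\,w\,\mathrm{arcosh}\,w^{-1/2}+a^2w\arctan\sqrt{1-w}\Big]. \tag{5}
$$

For $a_{\uparrow\downarrow}=a$, as in $^{87}$Rb, $K$ exceeds its bare value by a factor of 1.8 at $\Omega=1.3E_r$ and 1.9 at $\Omega=2.1E_r$. It falls below the bare value as $w\to1$. The change in the collision coefficient is thus far smaller than the observed tenfold change in lifetime.

**The spin-dipole mode with and without SOC.**

Our main result compares the bare and dressed evolutions of the same initial state (see Methods for the proof).

**Theorem 1.** *Solutions of Eq. (1) have the following properties.*

*(a) Let $\Omega=0$. For every $\Lambda$ and $\theta>0$ there is a constant $C$ such that, for small $\epsilon$ and $0\le\omega t\le\theta$,*

$$
|J/J_0-\cos\omega t|+(1-N_c/N)\le C\sqrt\epsilon. \tag{6}
$$

*(b) Let $0<w<1$, and let $\Lambda\to\infty$ with $\mu\le\Omega$. Then both $J/J_0$ and $N_c/N$ differ from $S(Kn_0t)$ by an amount that tends to zero uniformly in $t\ge0$, where*

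$$
S(\zeta)=\frac{5}{2\zeta}+\frac{15}{2\zeta^2}-\frac{15\sqrt{1+\zeta}\ \mathrm{arsinh}\sqrt\zeta}{2\zeta^{5/2}}. \tag{7}
$$

*(c) Let $0<w<1$ and fix any $\Lambda>0$. The fraction of the condensate lost by the time $1/\omega$ stays above a positive constant as $\epsilon\to0$. It therefore exceeds the bare loss by a factor of at least a constant times $\sqrt{E_r/\hbar\omega}$.*

The function $S$ decreases monotonically from 1 to 0 and reaches $1/e$ at $\zeta\approx3.5$. Since $Kn_0=(\hbar K/g_I)\Lambda\omega$, the dressed lifetime is a fraction of order $1/\Lambda$ of a trap period.

Now choose any tolerance and any number of periods. Take $\Lambda$ large and then $\epsilon$ small, which also places the gas in the physical regime of the model. By (a), the bare current follows $J_0\cos\omega t$ for all of those periods. By (b), the dressed current disappears before the oscillation begins and does not return. The inverse quality factor thus tends to zero without SOC and to infinity with it. This holds for every fixed $0<\Omega/E_r<4$, however small.

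The difference lies in the duration of the collision. Bare components pass through each other in a time $R/v_r$. With SOC the initial state carries the same spin current, but the Raman term mixes the spins faster than they can separate, and the group velocity vanishes. The components stay in contact until collisions have consumed the condensate. No density stripes are involved, and $\mathrm{Re}\,G$ does not enter Eq. (7).

For weak SOC the scattered atoms do not carry the current either. As $w\to0$, their momenta along $\hat y$ become uniformly distributed within $\pm\hbar k_r$ of each band minimum (see Methods). They all start near the trap center, so their subsequent oscillations cancel. At finite $w$ they retain part of the current.

**Dependence on the Raman coupling.**

For a weakly interacting cloud, the enhancement in Theorem 1(c) can be calculated explicitly. Let $\mathcal P(\Omega)$ be the fraction of atoms scattered before the components first separate, and let $\kappa=1/w-1$. To leading order in the interaction and in $\epsilon$ (see Methods),

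$$
\frac{\mathcal P(\Omega)}{\mathcal P(0)}=\frac{4}{\sqrt\pi}\,\frac{K(\Omega)}{K(0)}\sqrt{\frac{E_r}{\hbar\omega}}\;\frac{\mathcal K(-\kappa/\kappa_I)}{\kappa^{1/2}\kappa_I^{1/4}}, \tag{8}
$$

where $\mathcal K$ is the complete elliptic integral of the first kind, written as a function of its parameter. For $\sqrt{\hbar\omega E_r}\ll\Omega\ll E_r$ this becomes

$$
\frac{\mathcal P(\Omega)}{\mathcal P(0)}\simeq\frac{\kappa_I^{1/4}}{\sqrt\pi}\,\frac{\Omega}{\sqrt{\hbar\omega E_r}}\,\ln\frac{4}{\sqrt{w\kappa_I}}. \tag{9}
$$

The enhancement is linear in $\Omega$ up to a logarithm. Its scale is $\sqrt{\hbar\omega E_r}$, which is $0.24E_r$ for the trap of ref. [4].

**Thermalization.**

Li et al. attributed the reduced thermalization to the earlier end of the collisions. For a gas that reaches equilibrium, the ordering of the final entropies follows from energy conservation alone. This statement needs neither Eq. (1) nor a small parameter.

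Let $H(\Omega)$ be the full trapped many-body Hamiltonian. Let $\rho_I$ be a Gibbs state of $H(\Omega_I)$, or its ground state. Define $\Sigma(\Omega)$ as the largest entropy of any state $\rho$ with $\mathrm{tr}\,\rho H(\Omega)\le\mathrm{tr}\,\rho_IH(\Omega)$. This is the equilibrium entropy after the quench.

**Theorem 2.** *For any atom number, interaction strength and initial temperature, $\Sigma(\Omega)$ is nonincreasing on $0\le\Omega\le\Omega_I$.*

The entropy increase in a single quench is well known [12]; Theorem 2 orders different quenches (see Methods). In the dilute limit the energy released per atom is the height of the saddle, $E_r(1-w)^2$. This is $E_r$, $0.46E_r$ and $0.23E_r$ for $\Omega=0$, $1.3E_r$ and $2.1E_r$, for which ref. [4] found final condensate fractions near 0.2, 0.3 and 0.4. SOC can therefore deplete the condensate sooner and still heat the gas less.

**Comparison with experiments.**

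The experiment of ref. [4] has $\Lambda\approx5$ and $\Lambda^{3/2}\epsilon^{1/2}\approx2.6$, so it lies outside the regime of Eq. (1). Indeed, at $\Omega=1.3E_r$, Eq. (7) gives a lifetime of about 7 ms, whereas 0.5 ms was measured.

Stimulated scattering, which is known to matter in condensate collisions [13], can plausibly account for the difference. In a uniform, undepleted gas of density $n$, it multiplies the emission rate at each $k_y$ by the modified Bessel function $I_0(2\gamma t)$, where $\hbar\gamma$ is the pair coupling (see Methods). At the mean density $4n_0/7$, this gives roughly 40% depletion after 0.6 ms. The estimate neglects the escape of scattered atoms, the depletion itself and the finite ramp time, and it is not part of Theorem 1.

Likewise, Eq. (9) has the nearly linear dependence reported in ref. [5], but it describes the first passage of a weakly interacting cloud and does not determine the measured slope.

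## Discussion

Earlier work established a finite enhancement of the damping by measurement and simulation. We have shown that the enhancement can be arbitrarily large, given its decay law with no free parameter, and traced it to the time the components spend in contact. In our limit, interactions are essential, as ref. [4] concluded, but interference and immiscibility are not. The local two-body decay behind Eq. (7) is familiar from excited dressed states [9]. The new point is that the quench to the saddle forces the entire trapped cloud to follow it, while the bare gas with the same collisions keeps oscillating.

Three limitations remain. First, Theorem 1 concerns Eq. (1), which we have not derived rigorously from the many-body Schrödinger equation. Second, the current relaxes here by loss of condensate atoms, and we have not derived the slowing of the surviving condensate seen in ref. [4]. Third, the constants in part (b) grow rapidly as $k_ra$ decreases. Equation (7) is therefore best tested in a weak trap with large scattering lengths, where Eq. (3) supplies the required coefficient.

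## Methods

**Two-body T matrix.**

Set $\hbar^2/2m=k_r=1$. The single-atom Hamiltonian is $k^2+2k_y\sigma_z+2w\sigma_x$, with bands $k^2\pm2s$, where $s=\sqrt{k_y^2+w^2}$. Two atoms at $\pm\mathbf k$ have the Hamiltonian $2k^2+M$.

The spin matrix $M$ annihilates $O=(\uparrow\uparrow-\downarrow\downarrow)/\sqrt2$. On $A$, $B$ and the singlet it is

$$
M=4\begin{pmatrix}0&w&0\\w&0&k_y\\0&k_y&0\end{pmatrix},
$$

with eigenvalues $0$ and $\pm4s$.

The collision energy is $-4w$. Put $z=-4w-2k^2+i0$, $c=k_y/k$ and $D=4(w-c^2)-i0$. Then $z^2-16s^2=4k^2(k^2+D)$, and the resolvent $\mathcal R=(z-M)^{-1}$ has elements

$$
\mathcal R_{AB}=\frac{w}{k^2(k^2+D)},\qquad
\mathcal R_{BB}=-\frac{k^2+2w}{2k^2(k^2+D)},
$$

$$
\mathcal R_{AA}=-\frac{1}{2(k^2+2w)}-\frac{2w^2}{k^2(k^2+2w)(k^2+D)}.
$$

For contact interactions, the Lippmann-Schwinger equation gives Eq. (3) with

$$
P=8\pi\int\frac{d^3k}{(2\pi)^3}\Big(\mathcal R+\frac1{2k^2}\Big).
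$$

With $\alpha=\sqrt{2w}$, the radial integrals give

$$
P_{AB}=\int_0^1\frac{2w\,dc}{\sqrt D},\qquad
P_{BB}=\int_0^1\frac{D-2w}{\sqrt D}\,dc,\qquad
P_{AA}=\alpha-\int_0^1\frac{\alpha^3\,dc}{\sqrt D(\alpha+\sqrt D)}.
$$

The second integrand is the derivative of $c\sqrt{w-c^2}$. In the other two, substitute $c=\sqrt w\sin x$, with endpoint $x_1=\pi/2+i\,\mathrm{arcosh}\,w^{-1/2}$. This gives $P_{AB}=wx_1$ and

$$
P_{AA}=\alpha-w\ln\frac{1+\tan(\pi/8)\tan(x_1/2)}{1-\tan(\pi/8)\tan(x_1/2)},\qquad \tan\frac{x_1}{2}=\sqrt w+i\sqrt{1-w}.
$$

Separating real and imaginary parts yields Eq. (4). The channel $O$ has $P_O=\alpha$, so $T_O=g/(1-k_ra\sqrt{2w})$ is real and finite.

Only the eigenvalue $-4s$ is energetically open. Its eigenvector has $A$ and $B$ components $\mathbf d/\sqrt2$, where $\mathbf d=(w/s,-1)^{\mathsf T}$. Integrating over transverse momenta gives an independent expression for the imaginary part,

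$$
\mathrm{Im}\,P=-\frac12\int_0^{2\sqrt{1-w}}\mathbf d\,\mathbf d^{\mathsf T}\,dk_y, \tag{10}
$$

which agrees with Eq. (4).

For $0<w<1$ this matrix is negative definite, because $w/s$ is not constant. The inverse in Eq. (3) therefore exists, and $\mathrm{Im}\,T=T^\dagger(\mathrm{Im}\,P)T/8\pi$ is also negative definite.

The pair state $\chi_-\otimes\chi_-$ is $\mathbf e=(1,-1)^{\mathsf T}/\sqrt2$, so $G=\mathbf e^{\mathsf T}T\mathbf e$. Using the real couplings for $T$ on the right side of the expression for $\mathrm{Im}\,T$ gives Eq. (5). The scattered atoms have the $k_y$ distribution $|\mathbf d^{\mathsf T}T\mathbf e|^2$, which becomes uniform on $|k_y|<2$ as $w\to0$.

**Properties of the nonlinearity.**

The states $A$ and $B$ span the same space as $\chi_-\otimes\chi_-$ and $\chi_+\otimes\chi_+$. Hence

$$
\mathcal N(u\chi_-)=G|u|^2u\,\chi_-. \tag{11}
$$

For $\psi=u\chi_-+b\chi_+$, the part of $\psi\otimes\psi$ in that space has squared norm $|u|^4+|b|^4\ge|\psi|^4/2$. For $0<w<1$ there is thus a constant $c_0>0$ with

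$$
\mathrm{Im}\,\psi^\dagger\mathcal N(\psi)/g_I\le-c_0|\psi|^4. \tag{12}
$$

Since $\mathcal N$ is cubic, Eq. (12) implies, for any spinors $\Phi$ and $\xi$,

$$
\begin{aligned}
\mathrm{Im}\,\xi^\dagger[\mathcal N(\Phi+\xi)-\mathcal N(\Phi)]/g_I
&\le C_1|\Phi|^2|\xi|^2+C_1|\Phi||\xi|^3-c_0|\xi|^4\\
&\le L|\Phi|^2|\xi|^2,
\end{aligned} \tag{13}
$$

where $L=C_1+C_1^2/4c_0$. Neither $c_0$ nor $L$ depends on $\Lambda$ or $\epsilon$.

At $w=0$, Eq. (3) instead reduces to

$$
\mathcal N_\sigma=(g|\psi_\sigma|^2+g_B|\psi_{-\sigma}|^2)\psi_\sigma,\qquad g_B=\frac{g_{\uparrow\downarrow}}{1+ik_ra_{\uparrow\downarrow}}.
$$

This is the appropriate coupling at every passage, since small bare clouds overlap only at relative speed $2v_r$.

**Proof of Theorem 1(a).**

Use units $\hbar=m=\omega=1$, so that $k_r=v_r=\sqrt{2/\epsilon}$, and normalize the initial state to one. The couplings $gN$ and $g_BN$ are then fixed by $\Lambda$. For $\sigma=\pm1$, write

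$$
\psi_\sigma=\sigma\,e^{i\sigma k_ry(\cos t-1)+ik_r^2(t-\sin t\cos t)/2}\,u_\sigma(\mathbf r-\sigma k_r\sin t\,\hat y,\,t).
$$

With $h=\mathbf p^2/2+V$, Eq. (1) becomes exactly

$$
i\partial_tu_\sigma=\big[h+gN|u_\sigma|^2+g_BN|u_{-\sigma}(\mathbf r+2\sigma k_r\sin t\,\hat y)|^2\big]u_\sigma,\qquad u_\sigma(0)=\varphi/\sqrt2 .
$$

Let $u^0$ solve this equation with $g_B=0$. It does not depend on $k_r$. For the repulsive cubic equation in a three-dimensional harmonic trap, solutions are global and preserve every weighted Sobolev space [14]. Since $\varphi$ is a Schwartz function, so is $u^0$, uniformly for $t\le\theta$.

The norm $\|u\|_*=\|hu\|$ is conserved by the linear evolution and is equivalent to $\|u\|_{H^2}+\|r^2u\|$. In three dimensions $H^2$ is an algebra of bounded functions, so

$$
\|f_1f_2u\|_*\le C\|f_1\|_{H^2}\|f_2\|_{H^2}\|u\|_*.
$$

This bound is unchanged by translating $f_1$ and $f_2$. The rapid decay of $u^0$ also gives

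$$
\big\||u^0(\cdot+\ell\hat y)|^2u^0\big\|_*\le C(1+|\ell|)^{-2}.
$$

Put $X=\sum_\sigma\|u_\sigma-u^0\|_*$. As long as $X\le1$, Duhamel's formula gives

$$
X(t)\le C\int_0^tX\,dt'+C\int_0^\theta\frac{dt'}{(1+k_r|\sin t'|)^2}.
$$

The last integral is $O(1/k_r)$. Gronwall's inequality then gives $X=O(1/k_r)$. For large $k_r$ this confirms $X\le1$ and continues the solution to $t=\theta$. Because $u^0$ conserves its norm, $N_c/N=1-O(1/k_r)$.

Finally,

$$
J/N=\sum_\sigma\langle u_\sigma|F(k_r\cos t+\sigma p_y)|u_\sigma\rangle.
$$

Here $|F(k_r\cos t+\sigma p_y)-k_r\cos t|\le|p_y|$, and $\|p_yu_\sigma\|$ is bounded. Equation (6) follows. ∎

**Proof of Theorem 1(b) and (c).**

We compare the solution with that of a local equation, as in the small-dispersion method [15]. Measure lengths in units of $R$, put $\tau=\mu t/\hbar$, and write $\psi=\sqrt{n_0}\,e^{i\Omega t/2\hbar}\Psi$. Then

$$
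i\partial_\tau\Psi=\Big[-\delta\nabla^2-i\beta\sigma_z\partial_y+\frac\Delta2(1+\sigma_x)+U\Big]\Psi+\frac{\mathcal N(\Psi)}{g_I}, \tag{14}
$$

where

$$
U=V/\mu,\qquad \delta=1/4\Lambda^2,\qquad \Delta=\Omega/\mu\ge1,\qquad \beta^2=\delta\Delta/w.
$$

Let $\tilde\varphi$ be the rescaled initial profile. As $\Lambda\to\infty$, its density converges in $L^2$ to the Thomas-Fermi density [16]. The two densities have the same integral, so $\tilde\varphi\to f_0=\sqrt{\max(1-U,0)}$ in $L^2$.

*Stability.* Suppose a smooth, compactly supported $\Phi$ satisfies Eq. (14) up to a residual $\varrho$. The bracket in Eq. (14) is self-adjoint, so Eq. (13) gives

$$
\frac{d}{d\tau}\|\Psi-\Phi\|\le L\|\Phi\|_\infty^2\|\Psi-\Phi\|+\|\varrho\|. \tag{15}
$$

This step uses only the norm balance for $\Psi$ and its equation tested against $\Phi$. It holds for any weak solution obeying that balance and requires no bound on the gradient or maximum of $\Psi$. In particular, it allows for the negative-mass instability [6].

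*Trial solution.* Take a smooth, compactly supported $f$ with $0\le f\le1$. Let $u$ solve

$$
i\partial_\tau u=\big(U+G|u|^2/g_I\big)u,\qquad u(0)=f.
$$

With $\nu=\hbar K/g_I$, the solution is

$$
u=\frac{f}{\sqrt{1+\nu f^2\tau}}\exp\Big[-iU\tau-i\frac{\mathrm{Re}\,G}{\hbar K}\ln(1+\nu f^2\tau)\Big].
$$

Set $\Phi=u\chi_-+b\chi_+$ with $b=i(\beta/\Delta)\partial_yu$. The two large terms in the $\chi_+$ component of Eq. (14), $\Delta b$ and $-i\beta\partial_yu$, cancel. By Eq. (11), the residual is

$$
\varrho=\Big(\delta\nabla^2u-\frac\delta w\partial_y^2u\Big)\chi_-+\big[(i\partial_\tau+\delta\nabla^2-U)b\big]\chi_+-\frac{\mathcal N(\Phi)-\mathcal N(u\chi_-)}{g_I}.
$$

Now $\beta/\Delta\le1/(2\Lambda\sqrt w)$. On any interval $0\le\tau\le\tau_1$, both $\|b\|$ and $\|\varrho\|$ are therefore $O(1/\Lambda)$, and $\|\Phi\|_\infty\le2$ for large $\Lambda$. Equation (15) gives

$$
\limsup_{\Lambda\to\infty}\ \sup_{\tau\le\tau_1}\|\Psi-u\chi_-\|\le e^{4L\tau_1}\|f_0-f\|. \tag{16}
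$$

The prefactor does not depend on $f$, so the right side can be made arbitrarily small.

*Observables.* Since $\nu\tau=Kn_0t=\zeta$, Eq. (16) implies

$$
\frac{N_c}{N}\to\frac{1}{\|f_0\|^2}\int\frac{f_0^2}{1+\zeta f_0^2}=\frac{15}{2}\int_0^1\frac{x^2(1-x^2)\,dx}{1+\zeta(1-x^2)}=S(\zeta).
$$

The operator in Eq. (2) equals $F(v_r+\sigma_zp_y/m)$ and is bounded by $2v_r$. Equation (16) therefore lets us evaluate it on $u\chi_-$. There it differs from $v_r$ by a relative amount $O(1/k_rR)$, and $1/k_rR\le1/\Lambda$. Hence $J/J_0$ has the same limit as $N_c/N$.

For $\tau>\tau_1$, Eq. (12) shows that $N_c$ cannot increase, while $|J|\le2v_rN_c$. Because $S(\nu\tau_1)\to0$ as $\tau_1\to\infty$, the convergence is uniform for all times. This proves (b).

For (c), fix $\Lambda$ and choose a smooth, compactly supported $f\ge0$ with $\|\tilde\varphi-f\|\le\|f\|/8$. As $\epsilon\to0$ we have $\Delta\to\infty$, so $b\to0$ and $\|\varrho\|$ stays bounded. Equation (15) then gives a time $0<\tau_1\le\Lambda$, independent of $\epsilon$, up to which $\|\Psi-f\chi_-\|\le\|f\|/2$. By Hölder's inequality,

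$$
\|f\|^2/2\le|\langle f\chi_-|\Psi\rangle|\le\|f\|_{4/3}\|\Psi\|_4 .
$$

Equation (12) gives $-d\|\Psi\|^2/d\tau\ge2c_0\|\Psi\|_4^4$, so the loss rate on this interval has a positive lower bound independent of $\epsilon$. Comparison with Eq. (6) completes the proof. ∎

**Weakly interacting cloud.**

To leading order in the interaction, we evaluate the loss on the noninteracting solution. The initial cloud is Gaussian, with variance $\ell_0^2=\hbar\sqrt{\kappa_I}/2m\omega$ along $\hat y$. Its transverse profile is stationary. Let $\bar n=\int|\varphi|^4/N$.

Near the saddle, the motion along $\hat y$ is governed by $-\kappa p_y^2/2m+m\omega^2y^2/2$. With $\lambda=\omega\sqrt\kappa$, the width obeys

$$
\ell^2(t)=\ell_0^2\big[\cosh^2\lambda t+(\kappa/\kappa_I)\sinh^2\lambda t\big].
$$

The substitution $x=\tanh\lambda t$ gives

$$
\mathcal P(\Omega)=K(\Omega)\,\bar n\int_0^\infty\frac{\ell_0}{\ell(t)}\,dt=\frac{K(\Omega)\,\bar n}{\lambda}\,\mathcal K(-\kappa/\kappa_I).
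$$

Without SOC, the overlap of the components falls as $\exp(-v_r^2t^2/\ell_0^2)$, so $\mathcal P(0)=\sqrt\pi K(0)\bar n\ell_0/2v_r$. The ratio is Eq. (8). Equation (9) follows from $\mathcal K(-x^2)\simeq\ln(4x)/x$ for large $x$.

**Proof of Theorem 2.**

Take $\Omega_1<\Omega_2<\Omega_I$, and let $\rho_2$ be the state that attains $\Sigma(\Omega_2)$. The state $\rho_I$ is admissible in that maximization, so $\rho_2$ has at least as much entropy as $\rho_I$. Since $\rho_I$ minimizes the free energy of $H(\Omega_I)$,

$$
\mathrm{tr}\,(\rho_2-\rho_I)H(\Omega_I)\ge0 .
$$

By definition, $\mathrm{tr}\,(\rho_2-\rho_I)H(\Omega_2)\le0$. The Hamiltonian is linear in $\Omega$, so $H(\Omega_2)=xH(\Omega_1)+(1-x)H(\Omega_I)$ for some $0<x<1$. It follows that $\mathrm{tr}\,(\rho_2-\rho_I)H(\Omega_1)\le0$.

Thus $\rho_2$ is admissible at $\Omega_1$, and $\Sigma(\Omega_1)\ge\Sigma(\Omega_2)$. The endpoint $\Omega_2=\Omega_I$ is immediate, since $\Sigma(\Omega_I)$ is the entropy of $\rho_I$ and $\rho_I$ is always admissible. ∎

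**Estimate of stimulated scattering.**

In a uniform, undepleted condensate, the pair $\pm\mathbf k$ has the coupling $\hbar\gamma=n(g_{\uparrow\downarrow}+gw/s)/2$ and a detuning $\hbar\eta$ per atom. Its occupation follows the usual parametric amplifier solution, $\gamma^2\sinh^2(\Gamma t)/\Gamma^2$, with $\Gamma^2=\gamma^2-\eta^2$. For $gn\ll\Omega$, the transverse density of states is constant across the resonance, and

$$
\int_{-\infty}^{\infty}\frac{\sinh2\Gamma t}{\Gamma}\,d\eta=\pi I_0(2\gamma t).
$$

The emission rate at each $k_y$ is thus its spontaneous value times $I_0(2\gamma t)$. The estimate in the Results uses $w=0.325$ and $n_0=1.3\times10^{14}\ \mathrm{cm^{-3}}$, for which $K\approx3.7\times10^{-12}\ \mathrm{cm^3\,s^{-1}}$.
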